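\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vfi}{\varphi}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\fin}{\mathrm{fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{fait}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Decidability over additive polynomials in every dimension]{Complete local rings, Tate algebras and higher local fields are decidable as modules over additive polynomials}
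\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Let $S$ be a ring built from $\F_p$ by adjoining finitely many variables, each of them either as a polynomial or as a power series variable. We prove that $S$, and every quotient of $S$ by polynomial equations, is decidable as a module over the ring of additive polynomials. This covers $\F_q[[X_1,\dots,X_n]]$, the completed local rings of varieties over finite fields, Tate algebras over $\F_q((X))$ and higher local fields. The proof gives complete recursively enumerable axiom systems. It rests on two principles of Ax--Kochen--Ershov type, one for polynomial extensions and one for modules which are henselian along an ideal of an arbitrary $F$-finite Noetherian ring. The second also shows that an $F$-finite henselian Noetherian local ring is an elementary submodule of its completion.
\end{abstract}
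\maketitle

\section{Introduction}

It is not known whether the field $\F_p((X))$ is decidable. The obvious analogue of the axioms for $\mathbb{Q}_p$ is incomplete, and the missing properties found by Kuhlmann \cite{ku-elementary} involve only addition, multiplication by $X$ and the Frobenius map. Van den Dries asked for the model theory of this reduct, that is, of $\F_p((X))$ as a module over additive polynomials (see \cite{ku-additive}).

In one variable the reduct is well understood. Rohwer \cite{rohwer} proved that it is model complete when a predicate for the valuation ring is added; see \cite[Theorem 21]{ku-additive}, which also credits him with decidability for scalars from $\F_p(X)$. Onay \cite{onay} proved decidability for scalars from the henselization of $\F_p(X)$, and showed that this henselization is the prime model. Pheidas and Zahidi \cite{pz} treated the polynomial ring $k[X]$ over a perfect field, and Chompitaki, Kamarianakis and Pheidas \cite{ckp} treated some of its localizations. Separably closed fields had been handled by Dellunde, Delon and Point \cite{ddp}.

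The one-variable proofs use a normal form for additive polynomials, obtained by comparing the valuations or degrees of leading coefficients (cf.\ \cite{vdd-kuhlmann}). Away from a bounded region an equation is then governed by its leading terms or by Hensel's lemma, and what remains is a question about the coefficient field. This method has no direct analogue in $\F_p[[X,Y]]$. In this article we give a different one, which works in every dimension and in the presence of singularities.

Our results are about the module structure. They do not settle the decidability of the field $\F_p((X))$. In higher dimension, however, multiplication cannot be added at all, since the ring $\F_p[[X,Y]]$ is undecidable \cite{delon}.

\subsection*{Main results}
For a commutative $\F_p$-algebra $B$, let $B[\vfi]$ be the ring of additive polynomials over $B$, in which $\vfi b=b^p\vfi$. Every commutative $B$-algebra is a left $B[\vfi]$-module, with $\vfi$ acting as $x\mapsto x^p$.

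\begin{theorem}\label{main}
Let $S_0=\F_p$, and for $1\le i\le n$ let $S_i$ be either $S_{i-1}[z_i]$ or $S_{i-1}[[z_i]]$. Let $\fa$ be an ideal of $A=\F_p[z_1,\dots,z_n]$. Then the first-order theory of $S_n/\fa S_n$ as an $A[\vfi]$-module, with a constant for $1$, is decidable.
\end{theorem}

This class of rings is closed under adjoining a variable, and under quotients, completions and inversions defined by polynomials in the variables. It therefore contains
\[
\F_q[[X_1,\dots,X_n]],\qquad \F_q((X_1))\cdots((X_n)),\qquad \F_q((X))\langle T_1,\dots,T_n\rangle ,
\]
as well as the completed local ring of any variety over $\F_q$ at a closed point. Theorem~\ref{main} is obtained by iterating the following transfer principle. A $B[\vfi]$-module is called \emph{admissible} if it is flat over $B$ and its linearized Frobenius is bijective (Definition~\ref{def:adm}).

\begin{theorem}\label{transfer}
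Let $V$ be an admissible module over $A=\F_p[z_1,\dots,z_n]$. Consider the $A[y][\vfi]$-modules $V[[y]]$ and $V[y]$, the second with a predicate for $V$. Their theories depend only on $\Th(V)$, and are decidable relative to $\Th(V)$.
\end{theorem}

The statement about $V[[y]]$ comes from a purely algebraic principle, which needs no regularity assumption. Henselian modules and supports are defined in Sections~\ref{sec:hens} and~\ref{sec:prel} respectively.

\begin{theorem}\label{ake}
Let $B$ be an $F$-finite Noetherian $\F_p$-algebra and $I$ an ideal of $B$. Let $M$ and $M'$ be admissible modules over $B$ which are henselian along $I$ and have the same support. If $M/IM\equiv M'/IM'$, then $M\equiv M'$.
\end{theorem}

\subsection*{Presentation of the problem and the strategy}
Let $M=\F_p[[X,Y]]$ and consider the map $u\mapsto Xu-u^p$. Modulo $X$ its values are $p$-th powers, so its image contains no power of the maximal ideal. Hence no truncation at finite order describes the image. On the other hand, the substitution $u=X^2v$ and Hensel's lemma show that the image contains $X^3M$. So we only have to work in $M/X^3M$, and Frobenius interprets this module in $\F_p[[Y]]$. The dimension has dropped by one.

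To do this for all formulas at once, we pass to a saturated model $M$ and intersect the submodules $fM$ for $f\neq0$. The result is a vector space $Q$ over the field of fractions of the scalars. It is the counterpart of the intersection of all balls in \cite{onay}, and it has the theory studied in \cite{ddp}. It is pure in $M$, and $M/Q$ is the inverse limit of the modules $M/fM$. Theorem~\ref{ake} then follows by Noetherian induction.

For $V[y]$ we work at the opposite end, with the quotient of a saturated model by the elements of finite degree. The $\lambda$-functions, which extract the $p$-th roots of coordinates, divide degrees by $p$. We use this to show that the quotient is flat over the ring generated by $\vfi$, the scalars and the $\lambda$-functions. This flatness replaces the normal forms of the one-variable theory.

Section~\ref{sec:prel} contains the preliminaries. Section~\ref{sec:hens} proves Theorem~\ref{ake} and deals with $V[[y]]$, and Section~\ref{sec:poly} deals with $V[y]$. Section~\ref{sec:dec} deduces the decidability results.

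\section{Preliminaries}\label{sec:prel}

Throughout, $B$ is a commutative Noetherian $\F_p$-algebra. We write $F_*B$ for $B$ regarded as a module over itself through $b\mapsto b^p$. We assume that $B$ is \emph{$F$-finite}, meaning that $F_*B$ is finitely generated. A \emph{$\vfi$-module over $B$} is a left $B[\vfi]$-module, considered in the usual language of modules.

\subsection{Admissible modules}

\begin{defn}\label{def:adm}
A $\vfi$-module $M$ is \emph{unit} if the map
\[
F_*B\otimes_BM\to M,\qquad b\otimes x\mapsto b\,\vfi(x),
\]
is bijective. It is \emph{admissible} if it is unit and flat over $B$. Its \emph{support} is the set of primes $\fp$ of $B$ with $\fp M\ne M$.
\end{defn}

Unit modules are the $F$-modules of Lyubeznik \cite{lyubeznik}. Over $\F_p[z_1,\dots,z_n]$, a field of characteristic $p$ with $p$-basis $z_1,\dots,z_n$ is admissible. In particular a perfect field is admissible over $\F_p$.

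If $L$ is the cokernel of a $B$-linear map $B^a\to B^b$, then $L\otimes_BM$ is the cokernel of the induced map $M^a\to M^b$. It is therefore interpretable in $M$. Consequently the admissible modules form an elementary class, and the support of $M$ depends only on $\Th(M)$. When $B$ is a polynomial ring over $\F_p$, syzygies are computable by Gr\"obner bases, and the axioms for admissibility are recursively enumerable.

By base change, if $M$ is admissible over $B$, then $M/\fa M$ is admissible over $B/\fa$ for every ideal $\fa$, and $M_\fp$ is admissible over $B_\fp$ for every prime $\fp$.

\begin{lemma}\label{nil}
Let $\fn$ be the nilradical of $B$. Every unit module $M$ is interpretable in the $\vfi$-module $M/\fn M$, by an interpretation which does not depend on $M$.
\end{lemma}
\begin{proof}
Choose $e$ such that $b^{p^e}=0$ for all $b\in\fn$. Then $F^e_*B$ is a finitely generated $B/\fn$-module. Iterating the unit condition gives a bijection
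\[
F^e_*B\otimes_{B/\fn}M/\fn M\to M,\qquad b\otimes x\mapsto b\,\vfi^e(x).
\]
Under it, scalars act on the first factor and $\vfi$ acts by $b\otimes x\mapsto b^p\otimes\vfi(x)$. A finite presentation of $F^e_*B$ makes the tensor product and these operations definable.
\end{proof}

\subsection{The $\lambda$-functions}
Suppose that $F_*B$ is free, with a basis $(e_w)_w$. This holds if $B$ is a field. It also holds if $B$ is a polynomial ring over $\F_p$, and then we take the monomials with all exponents less than $p$. For $b\in B$, and for $x$ in a unit module, there are unique expressions
\[
b=\sum_w e_w\lambda_w(b)^p,\qquad x=\sum_w e_w\,\vfi(\lambda_w x).
\]
The maps $\lambda_w$ are additive and definable, and they satisfy
\begin{equation}\label{lam}
\lambda_w(b\,\vfi(x))=\lambda_w(b)\,x .
\end{equation}
A \emph{$\lambda$-term} is a term built from addition, scalars, $\vfi$ and the $\lambda_w$.

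\subsection{Baur--Monk elimination}
For positive primitive (p.p.) formulas $\theta,\theta'$ in the same variables, let $\Inv(M,\theta,\theta')\in\mathbb{N}\cup\{\infty\}$ be the index of $(\theta\wedge\theta')(M)$ in $\theta(M)$. A submodule $N\subseteq M$ is \emph{pure} if every finite linear system with constant terms in $N$ which is solvable in $M$ is solvable in $N$.

\begin{fait}[{\cite[Appendix A.1]{hodges}, \cite[Chapter 2]{prest}}]\label{bm}
Two modules, possibly with predicates for subgroups, are elementarily equivalent if and only if all their invariants $\Inv$ agree. Modulo a complete theory of such structures, every formula is a boolean combination of p.p.\ formulas. If $N$ is a pure submodule of $M$, then
\[
\Inv(M,\theta,\theta')=\Inv(N,\theta,\theta')\cdot\Inv(M/N,\theta,\theta').
\]
\end{fait}

We also use the Keisler--Shelah theorem: elementarily equivalent structures, possibly many-sorted, have isomorphic ultrapowers with respect to a common ultrafilter \cite{shelah}. By taking a further ultrapower we may make them as saturated as we wish.

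\section{Henselian modules and the generic part}\label{sec:hens}

\begin{defn}
A $\vfi$-module $M$ is \emph{henselian along} an ideal $I$ if, for every ideal $\fb\subseteq I$ and every $c\times c$ matrix $a$ over $B$, the map
\[
1-a\vfi:\ (\fb M)^c\to(\fb M)^c,\qquad x\mapsto x-a\,\vfi(x),
\]
is bijective. Here $\vfi$ is applied coordinatewise.
\end{defn}

This is an elementary condition. For flat $M$ it passes to $M/\fa M$, with the ideal $(I+\fa)/\fa$. Indeed, every ideal contained in $(I+\fa)/\fa$ is the image of some $\fb\subseteq I$. By flatness, the image of $\fb M$ in $M/\fa M$ is $\fb M/(\fa\cap\fb)M$. The map $1-a\vfi$ is bijective on both $(\fb M)^c$ and $((\fa\cap\fb)M)^c$, hence on their quotient.

\subsection{Modules over a field}
The next proposition is essentially the elimination theorem of \cite{ddp}; compare also the theory $T^0_{free}$ of \cite{onay}. We include a proof of the form that we need.

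\begin{prop}\label{field}
Let $K$ be an $F$-finite field, and let $\mathcal H$ be the class of unit modules over $K$ which are henselian along the unit ideal.
\begin{enumerate}[1.]
\item A module in $\mathcal H$ is pure in every unit module which contains it.
\item All nonzero modules in $\mathcal H$ are elementarily equivalent.
\end{enumerate}
\end{prop}
\begin{proof}
After naming iterates of $\vfi$ by new unknowns, a linear system over $K[\vfi]$ takes the form
\begin{equation}\label{system}
a_0x+a_1\vfi(x)=u .
\end{equation}
Here $a_0,a_1$ are matrices over $K$, and we allow $u$ to be a tuple of $\lambda$-terms in the parameters. We transform the system by steps which are valid in all unit modules.

Suppose that the rows of $a_0$ are linearly dependent. Then we can replace one equation by a linear combination of the equations of the form $\sum_j c_j\vfi(x_j)=u'$. If all $c_j$ vanish, we record the condition $u'=0$ and delete this equation. Otherwise, by \eqref{lam}, it is equivalent to the equations
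\[
\sum_j\lambda_w(c_j)x_j=\lambda_w(u')\qquad\text{for all }w.
\]
At least one of these has a nonzero coefficient. We use it to eliminate one unknown, which preserves the form \eqref{system}.

Each step lowers the number of unknowns, or keeps it and lowers the number of equations. So we end with finitely many conditions $\tau=0$, where $\tau$ is a tuple of $\lambda$-terms in the parameters, and with a system in which the rows of $a_0$ are independent. After a linear change of unknowns this system reads
\[
x'+a'\vfi(x')=u-a''\vfi(x'').
\]
In a module of $\mathcal H$ it has exactly one solution $x'$ for each choice of $x''$.

Thus the conditions $\tau=0$ are necessary for solvability in any unit module, and sufficient in any module of $\mathcal H$. A unit submodule of a unit module is closed under the $\lambda$-functions, so this proves (1).

For (2), let $0\neq Q\in\mathcal H$. We first check that every nonzero $r\in K[\vfi]$ acts injectively on $Q$. The map $\vfi$ is injective, so we may assume that $r=\sum_{i\le m}c_i\vfi^i$ with $c_0\ne0$ and $m\geq1$. If $rx=0$, then the vector $v=(x,\vfi x,\dots,\vfi^{m-1}x)$ satisfies $v=a\,\vfi(v)$ for a suitable matrix $a$. Hence $x=0$. In particular $Q$ is infinite.

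Let $\theta,\theta'$ be p.p.\ formulas. Apply the elimination to the homogeneous system underlying $\theta$, treating all its variables as unknowns. The free unknowns $x''$ give a surjective homomorphism $Q^k\to\theta(Q)$, whose graph is defined by a p.p.\ formula independent of $Q$. The preimage of $\theta'(Q)$ is p.p.\ definable. By a second elimination it is the kernel of a tuple $\tau$ of $\lambda$-terms, again independent of $Q$. Therefore
\[
\theta(Q)/(\theta\wedge\theta')(Q)\cong\tau(Q^k).
\]
Now substitute $\sum_w e_w\vfi(v_w)$ for each variable $v$ of $\tau$, and repeat this on the new variables. Each substitution is a bijective change of variables. By \eqref{lam}, after enough repetitions $\tau$ becomes a matrix over $K[\vfi]$. Its image is zero if the matrix is zero, and is infinite otherwise. So the invariants do not depend on $Q$, and Fact~\ref{bm} applies.
\end{proof}

\subsection{The generic part}
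In this subsection $B$ is reduced, and $\fp$ is a minimal prime which does not contain $I$. Let $J$ be the intersection of the other minimal primes, with $J=B$ if there are none. Let $K=B_\fp$, which is a field, and put $\Sigma=J\setminus\{0\}$.

We have $J\ne0$ and $J\cap\fp=0$. So $\Sigma$ is nonempty and is closed under multiplication by elements outside $\fp$. Every $f\in\Sigma$ has annihilator $\fp$, and $\Sigma\cap I\neq\emptyset$.

\begin{lemma}\label{generic}
Let $M$ be admissible, henselian along $I$, and $(|B|+\aleph_0)^+$-saturated. Put
\[
Q=\bigcap_{f\in\Sigma}fM .
\]
Then:
\begin{enumerate}[1.]
\item $Q$ is a $\vfi$-module over $K$ and belongs to the class $\mathcal H$ of Proposition~\ref{field};
\item $Q\ne0$ if and only if $\fp$ is in the support of $M$;
\item $Q$ is pure in $M$;
\item $M/Q\cong\varprojlim_{f\in\Sigma}M/fM$, where $\Sigma$ is directed by divisibility.
\end{enumerate}
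\end{lemma}
\begin{proof}
1. Elements outside $\fp$ act injectively on $J$, hence on $JM\cong J\otimes_BM$. So we may regard $JM$ as a submodule of the unit $K$-module $M_\fp$. For $s\notin\fp$ we have $Q=\bigcap_f sfM=sQ$. Thus $Q$ is a $K$-subspace of $M_\fp$, and it is stable under $\vfi$.

To see that $Q$ is unit, choose the basis $(e_w)$ of $F_*K$ among the images of elements of $B$. Let $(b_j)$ be a finite generating family of $F_*B$. There are $s\notin\fp$ and $c_{jw}\in B$ with
\[
s^pb_j\equiv\sum_we_wc_{jw}^p\pmod\fp .
\]
Any $m\in M$ can be written as $\sum_jb_j\vfi(m_j)$. For $f\in\Sigma$ we have $f\fp=0$, so
\[
f^ps^pm=\sum_we_w\,\vfi\Big(f\sum_jc_{jw}m_j\Big).
\]
Hence $\lambda_w(f^ps^pM)\subseteq fM$ for all $f\in\Sigma$. Therefore $\lambda_w(Q)\subseteq Q$, and $Q$ is unit.

Let $a=a_0/s$ be a $c\times c$ matrix over $K$, with $a_0$ over $B$ and $s\notin\fp$. Let $f\in\Sigma\cap I$. For $x\in(fM)^c$ we have
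\[
(1-a\vfi)(fsx)=fs\,\big(x-f^{p-1}s^{p-2}a_0\,\vfi(x)\big).
\]
The operator in parentheses is bijective on $(fM)^c$, since $M$ is henselian along $I$. So $1-a\vfi$ is bijective on $(f^2sM)^c$. As $f$ runs over $\Sigma\cap I$, these groups form a downward directed family with intersection $Q^c$. Hence $1-a\vfi$ is bijective on $Q^c$.

2. By flatness, $fM\cong M/\fp M$ for all $f\in\Sigma$. By saturation, $Q\ne0$ if and only if all the $fM$ are nonzero.

3. A system with constant terms in $Q$ which is solvable in $M$ is solvable in $M_\fp$. By Proposition~\ref{field}(1) it is solvable in $Q$.

4. The natural map from $M$ to the inverse limit has kernel $Q$, and it is surjective by saturation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ake}]
We show by Noetherian induction that $M/\fa M\equiv M'/\fa M'$ for every ideal $\fa$. The hypotheses pass to quotients. So we may assume that this holds for all $\fa\ne0$, and we must prove it for $\fa=0$.

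If $B$ is not reduced, apply the induction hypothesis to the nilradical and use Lemma~\ref{nil}. If $I=0$ there is nothing to prove. So let $B$ be reduced and $I\ne0$. Choose a minimal prime $\fp\not\supseteq I$, and define $\Sigma$ as above.

Consider the many-sorted structure formed by the modules $M/fM$, for $f\in\Sigma$, and the projections between them. Form the same structure for $M'$. Any finitely many of the sorts, together with their projections, are interpretable in a single $M/fM$. By the induction hypothesis the two structures are elementarily equivalent.

Replacing $M$ and $M'$ by ultrapowers, we may assume that these two structures are isomorphic, and that $M$ and $M'$ are $(|B|+\aleph_0)^+$-saturated. Let $Q$ and $Q'$ be the submodules of Lemma~\ref{generic}. By part (4) of that lemma, $M/Q\cong M'/Q'$. By parts (1) and (2) and Proposition~\ref{field}(2), $Q\equiv Q'$. By part (3) and Fact~\ref{bm}, $M\equiv M'$.
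\end{proof}

The next corollary is the higher-dimensional form of Onay's theorem that the henselization of $\F_p(X)$ is an elementary submodule of $\F_p((X))$.

\begin{corr}
Let $B$ be an $F$-finite henselian Noetherian local ring, with completion $\widehat B$. Then $B\prec\widehat B$ as $B[\vfi]$-modules.
\end{corr}
\begin{proof}
Both modules are faithfully flat, and they have the same reduction modulo the maximal ideal. They are unit, since $F_*B\otimes_B\widehat B=F_*\widehat B$. They are henselian along the maximal ideal, because the Jacobian matrix of the system $x-a\vfi(x)=u$ is the identity. So $B\equiv\widehat B$ by Theorem~\ref{ake}.

The ring $B$ is excellent \cite{kunz} and henselian. Hence every finite polynomial system over $B$ which is solvable in $\widehat B$ is solvable in $B$ \cite{popescu}. In particular $B$ is pure in $\widehat B$. By Fact~\ref{bm}, a pure embedding between elementarily equivalent modules is elementary.
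\end{proof}

\subsection{The theory $T[[y]]$}
From now on, $A=\F_p[z_1,\dots,z_n]$ and $B=A[y]$. Let $V$ be admissible over $A$, and let $T=\Th(V)$. We make $V[y]$ and $V[[y]]$ into $\vfi$-modules over $B$ by
\[
\vfi\Big(\sum v_jy^j\Big)=\sum\vfi(v_j)y^{pj}.
\]
Both are clearly unit. The module $V[y]=B\otimes_AV$ is flat over $B$. So is $V[[y]]$, because it is the inverse limit of a surjective system of flat $B/(y^k)$-modules and $B$ is Noetherian \cite[Tag 0912]{stacks}.

\begin{defn}
The theory $T[[y]]$ consists of the following axioms on a $\vfi$-module $M$ over $B$.
\begin{enumerate}[(S1)]
\item $M$ is admissible, and $M/yM\models T$.
\item $M$ is henselian along $(y)$.
\item For every ideal $\fa$ of $B$: if $M=\fa M+yM$, then $M=\fa M$.
\end{enumerate}
\end{defn}

\begin{prop}\label{series}
The theory $T[[y]]$ is complete and recursively enumerable relative to $T$, and $V[[y]]$ is a model of it.
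\end{prop}
\begin{proof}
The axioms are visibly enumerable relative to $T$. By (S3), the support of a model is determined by $T$. So completeness follows from Theorem~\ref{ake}.

Let $M=V[[y]]$. We have checked (S1). For (S2), the map $1-a\vfi$ is injective on $(yM)^c$, since $a\vfi$ strictly increases the $y$-adic order there. Let $\fb=(b_1,\dots,b_r)\subseteq(y)$ and $u=\sum b_ju_j$ with $u_j\in M^c$. The operator $b_j^{p-1}a\vfi$ increases the order on all of $M^c$. So a geometric series gives $x_j\in M^c$ with $x_j-b_j^{p-1}a\vfi(x_j)=u_j$. Then $x=\sum b_jx_j$ lies in $(\fb M)^c$ and solves $x-a\vfi(x)=u$.

Finally, (S3) follows by successive approximation, since $\fa$ is finitely generated and $M$ is $y$-adically complete.
\end{proof}

\section{Polynomials and the part of infinite degree}\label{sec:poly}

We keep the notation $A$, $B$, $V$, $T$, and use the monomial basis $(e_w)$ of $F_*B$. Let $\cR$ be the ring generated by $B[\vfi]$ and by symbols $\lambda_w$, subject to the relations
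\[
\lambda_we_v\vfi=\delta_{vw},\qquad \sum_we_w\vfi\lambda_w=1 .
\]
The left $\cR$-modules are exactly the unit modules over $B$.

\subsection{Right modules and flatness}
Right $\cR$-modules are described by $p^{-1}$-linear maps, as in the theory of Cartier modules \cite{bb}. We need such maps which are only partially defined.

\begin{defn}
A \emph{datum} $D$ consists of finitely generated $B$-modules $L_0\subseteq L_1$ and an additive map $\kappa:L_0\to L_1$ with $\kappa(b^pl)=b\,\kappa(l)$. The right $\cR$-module $N_D$ is the quotient of $L_1\otimes_B\cR$ by the relations $l\otimes\vfi=\kappa(l)\otimes1$, for $l\in L_0$.
\end{defn}

For a unit module $E$ we have $L_0\otimes_BE\cong F_*L_0\otimes_BE$. So there is an additive map
\[
\psi:L_0\otimes_BE\to L_1\otimes_BE,\qquad \psi(l\otimes\vfi(x))=\kappa(l)\otimes x .
\]
Explicitly, $\psi(l\otimes x)=\sum_w\kappa(e_wl)\otimes\lambda_w(x)$. Let $\iota$ be the map induced by the inclusion $L_0\subseteq L_1$, and put $\partial=\iota-\psi$.

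For $E=\cR$, the map $\partial$ is right $\cR$-linear and its cokernel is $N_D$. Tensoring with a general $E$ gives an exact sequence
\begin{equation}\label{pres}
L_0\otimes_BE\xrightarrow{\ \partial\ }L_1\otimes_BE\longrightarrow N_D\otimes_\cR E\longrightarrow0 .
\end{equation}

\begin{lemma}\label{normal}
Every finitely presented right $\cR$-module $N$ is isomorphic to some $N_D$.
\end{lemma}
\begin{proof}
A relation $g\lambda_w=g'$ is equivalent to the relations $g'e_v\vfi=\delta_{vw}g$ for all $v$. So, after naming subterms by new generators, we may assume that each defining relation of $N$ is $B$-linear or has the form $gb\vfi=g'$. Here $g$ is a generator, $b\in B$, and $g'$ is a generator or zero.

Let $L_0$ be the free $B$-module on these generators. For each generator $g$ and each $w$, add a generator $g_w$ and the relation $ge_w\vfi=g_w$. Then $gb\vfi=\sum_wg_w\lambda_w(b)$, so all the old relations become $B$-linear. Let $L_1$ be the $B$-module given by all the generators and these linear relations. Let $\iota:L_0\to L_1$ be the natural map, and put $\kappa(gb)=\sum_wg_w\lambda_w(b)$. Then $N$ is the quotient of $L_1\otimes_B\cR$ by the relations $\iota(l)\otimes\vfi=\kappa(l)\otimes1$.

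It remains to make $\iota$ injective. If $U=\ker\iota$ is nonzero, then $\kappa(U)$ is a submodule of $L_1$ which maps to zero in $N$. We replace $L_0$ by $L_0/U$ and $L_1$ by $L_1/\kappa(U)$. This does not change $N$. Since $L_0$ is Noetherian, the process stops.
\end{proof}

Let $\cF$ be the class of admissible modules $\Lambda$ over $B$ such that $\partial$ is injective on $L_0\otimes_B\Lambda$ for every datum. Since $B$ is Noetherian, $\cF$ is closed under direct products.

\begin{prop}\label{flat}
\leavevmode
\begin{enumerate}[1.]
\item Every module in $\cF$ is flat over $\cR$.
\item Let $\Lambda,\Lambda'\in\cF$, and let $\theta,\theta'$ be p.p.\ formulas. There is a datum $D$ such that, for both $X=\Lambda$ and $X=\Lambda'$,
\[
\theta(X)/(\theta\wedge\theta')(X)\cong N_D\otimes_\cR X .
\]
\end{enumerate}
\end{prop}
\begin{proof}
1. By Lemma~\ref{normal}, it suffices to show that $\Tor_1^\cR(N_D,\Lambda)=0$. Put $P_i=L_i\otimes_B\cR$, and let $C\subseteq P_1$ be the image of $\partial$.

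The map $P_0\otimes_\cR\Lambda\to C\otimes_\cR\Lambda$ is surjective, and its composite with $C\otimes_\cR\Lambda\to P_1\otimes_\cR\Lambda$ is injective. So the latter map is injective. Hence $\Tor_1^\cR(N_D,\Lambda)$ is a quotient of $\Tor_1^\cR(P_1,\Lambda)$.

Choose an exact sequence $B^{a'}\to B^a\to B^b\to L_1\to0$. Then $\cR^a\to\cR^b$ is a presentation of $P_1$, and $\cR^{a'}$ maps into its kernel. Since $\Lambda$ is flat over $B$, the sequence $\Lambda^{a'}\to\Lambda^a\to\Lambda^b$ is exact. Therefore $\Tor_1^\cR(P_1,\Lambda)=0$.

2. We use the equational criterion for flatness: a tuple satisfying $\theta$ in a flat module has the form $ru$, where $r$ is a matrix over $\cR$ whose columns lie in $\theta(\cR)$. Conversely, for such a matrix, every tuple $ru$ in any $\cR$-module satisfies $\theta$.

Form a product of copies of $\Lambda$ and $\Lambda'$, with one factor for each tuple in $\theta(\Lambda)$ and one for each tuple in $\theta(\Lambda')$. This product lies in $\cF$, so it is flat. Apply the criterion to the tuple whose components are all these tuples. We get one matrix $r$ with $\theta(X)=rX^c$ for both values of $X$.

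In the same way, the formula $\theta'(rv)$ in the variables $v$ defines $r'X^{c'}$ for a single matrix $r'$. So the quotient in question is
\[
X^c/r'X^{c'}=(\cR^c/r'\cR^{c'})\otimes_\cR X,
\]
and Lemma~\ref{normal} finishes the proof.
\end{proof}

\subsection{Degree estimates}
Let $L$ be a $B$-module with a fixed finite generating family $(g_i)$. Let $L^k$ be the $A$-span of the elements $y^jg_i$ with $j\le k$.

Given a datum, fix generators of $L_1$, and put
\[
L_0^k=L_0\cap L_1^k,\qquad G_k=L_1^{k+1}/(L_1^k+L_0^{k+1}).
\]
The $G_k$ are finitely generated $A$-modules, and multiplication by $y$ maps $G_k$ onto $G_{k+1}$.

The Rees module $\bigoplus_kL_0^k$ is a submodule of the Noetherian module $\bigoplus_kL_1^k$. So there are $l_1,\dots,l_r\in L_0$ and integers $d_i\geq0$ such that $L_0^k$ is the $A$-span of the $y^jl_i$ with $j+d_i\le k$. Choose $c\geq0$ such that all the $\kappa(e_wl_i)$ lie in $L_1^c$. Since $\kappa(bl_i)=\sum_w\lambda_w(b)\kappa(e_wl_i)$, we get
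\begin{equation}\label{contract}
\kappa(L_0^k)\subseteq L_1^{\lfloor k/p\rfloor+c}.
\end{equation}
The data can be listed effectively by presentations. From a datum one computes the $l_i$, the constant $c$, and presentations of the $A$-modules $L_i^k$ and $G_k$, using Gr\"obner bases for an order which refines the degree in $y$.

Suppose that $E$ is a unit module over $B$ which contains $V$ as an $A[\vfi]$-submodule. We write $[L]^k$ for the image of $L^k\otimes_AV$ in $L\otimes_BE$, and we put
\[
Z_k=\partial(L_0\otimes_BE)+[L_1]^k .
\]
These groups are definable in the pair $(E,V)$, as subgroups of interpretable groups.

\begin{lemma}\label{degree}
Let $E=V[y]$. For every datum and every $k\ge2c$:
\begin{enumerate}[(i)]
\item if $u\in L_0\otimes_BE$ and $\partial u\in[L_1]^k$, then $u\in[L_0]^k$;
\item if $G_k\otimes_AV=0$, then $Z_k=L_1\otimes_BE$;
\item if $G_k\otimes_AV\ne0$, then $Z_k\ne Z_{k+1}$.
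\end{enumerate}
\end{lemma}
\begin{proof}
Here $L_i\otimes_BE=L_i\otimes_AV$. Since $V$ is flat, $L_0\otimes_AV$ is a subgroup of $L_1\otimes_AV$, and its intersection with $[L_1]^j$ is $[L_0]^j$. Moreover
\[
G_j\otimes_AV=[L_1]^{j+1}\big/\big([L_1]^j+[L_0]^{j+1}\big).
\]
The \emph{degree} of an element is the least $j\geq0$ such that it lies in $[L_1]^j$.

For $v\in V$, the element $\lambda_w(v)$ lies in $V$, and it vanishes unless $e_w\in A$. So \eqref{contract} gives $\deg\psi(u)\le\deg(u)/p+c$. In particular
\begin{equation}\label{drop}
\deg\psi(u)<j\qquad\text{whenever }\deg u\le j\text{ and }j>2c .
\end{equation}

(i) If $\deg u>k$, then \eqref{drop} gives $\deg\partial u=\deg u>k$.

(ii) We have $G_j\otimes_AV=0$ for all $j\ge k$. So an element $x$ of degree $j>k$ can be written as $u+x'$, with $u\in[L_0]^j$ and $\deg x'<j$. By \eqref{drop}, the element $x-\partial u=x'+\psi(u)$ has degree less than $j$. We conclude by induction on $j$.

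(iii) Suppose that $Z_k=Z_{k+1}$, and let $x\in[L_1]^{k+1}$. Write $x=\partial u+x'$ with $x'\in[L_1]^k$. By (i) we have $u\in[L_0]^{k+1}$, and by \eqref{drop} we have $\psi(u)\in[L_1]^k$. Hence $x\in[L_0]^{k+1}+[L_1]^k$. This shows that $G_k\otimes_AV=0$.
\end{proof}

\subsection{The theory $T[y]$}

\begin{defn}
The theory $T[y]$ consists of the following axioms on a $\vfi$-module $E$ over $B$ with a predicate $V$.
\begin{enumerate}[(P1)]
\item $E$ is admissible over $B$, and $V$ is an $A[\vfi]$-submodule which satisfies $T$.
\item For every finitely generated $B$-module $L$ with chosen generators, and every $k$, the map $L^k\otimes_AV\to L\otimes_BE$ is injective.
\item The statements (i)--(iii) of Lemma~\ref{degree} hold for every datum and every $k\geq2c$.
\end{enumerate}
\end{defn}

\begin{prop}\label{poly}
The theory $T[y]$ is complete and recursively enumerable relative to $T$, and $(V[y],V)$ is a model of it.
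\end{prop}
\begin{proof}
Only completeness remains to be proved, since (P2) holds in $V[y]$ by the flatness of $V$. Let $(E,V)$ be any $\aleph_1$-saturated model, and put
\[
E_\fin=\sum_jy^jV,\qquad\Lambda=E/E_\fin .
\]
By (P2) with $L=B$, we have $(E_\fin,V)\cong(V[y],V)$.

\emph{Claim 1: $\Lambda\in\cF$.} As a quotient of a unit module by a unit submodule, $\Lambda$ is unit. By (P2), $E_\fin$ is pure in $E$ as a $B$-module, so $\Lambda$ is flat over $B$. For $i=0,1$, the group $L_i\otimes_B\Lambda$ is the quotient of $L_i\otimes_BE$ by $\bigcup_k[L_i]^k$. So axiom (i) says that $\partial$ is injective on $L_0\otimes_B\Lambda$.

\emph{Claim 2: $N_D\otimes_\cR\Lambda$ is zero if $G_k\otimes_AV=0$ for some $k\ge2c$, and is infinite otherwise.} By \eqref{pres}, this group is $(L_1\otimes_BE)/\bigcup_kZ_k$. In the first case it vanishes by (ii). In the second case the $Z_k$ increase strictly for $k\ge2c$, by (iii). So each of them has infinite index. By saturation, for every $m$ there are $m$ elements which are pairwise incongruent modulo all the $Z_k$.

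For a p.p.\ formula $\theta$ of the language with the predicate, let $\theta_0$ be the formula obtained by replacing each condition $t\in V$ by $t=0$.

\emph{Claim 3: the sequence
\[
0\to\theta(E_\fin,V)\to\theta(E,V)\to\theta_0(\Lambda)\to0
\]
is exact.} By Claim 1 and Proposition~\ref{flat}(1), a tuple in $\theta_0(\Lambda)$ has the form $ru$, where the columns of $r$ lie in $\theta_0(\cR)$. Lifting $u$ to $E$ lifts this tuple to $\theta_0(E)\subseteq\theta(E,V)$. This proves surjectivity.

For exactness in the middle, write $\theta(x)$ as $\exists v\,\eta(x,v)$, with $\eta$ a conjunction of atomic formulas. Suppose that $\eta(x,v)$ holds in $(E,V)$, with $x$ in $E_\fin$. The image of $v$ in $\Lambda$ satisfies $\eta_0(0,\cdot)$. As we have just seen, this image lifts to some $v'$ satisfying $\eta_0(0,v')$ in $E$. Then $v-v'$ is a witness for $\theta(x)$ in $E_\fin$. This proves the claim.

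Applying Claim 3 to $\theta$ and to $\theta\wedge\theta'$, we obtain
\begin{equation}\label{product}
\Inv\big((E,V),\theta,\theta'\big)=\Inv\big((V[y],V),\theta,\theta'\big)\cdot\Inv(\Lambda,\theta_0,\theta'_0).
\end{equation}

Now let $(E,V)$ and $(E',V')$ be two models. Since $V\equiv V'$, after passing to ultrapowers we may assume that $V\cong V'$ and that both models are $\aleph_1$-saturated. Then the first factors on the right of \eqref{product} agree for the two models. The second factors agree by Proposition~\ref{flat}(2) and Claim 2. So the models are elementarily equivalent, by Fact~\ref{bm}.
\end{proof}

\section{Decidability}\label{sec:dec}

A complete theory whose axioms are recursively enumerable relative to $T$ is decidable relative to $T$. So Propositions~\ref{series} and~\ref{poly} prove Theorem~\ref{transfer}.

\begin{proof}[Proof of Theorem~\ref{main}]
The module $S_0=\F_p$ is admissible over $\F_p$, and it is decidable because it is finite. Suppose that $V=S_{i-1}$ is admissible and decidable over $\F_p[z_1,\dots,z_{i-1}]$. As a $\vfi$-module, $S_i$ is $V[z_i]$ or $V[[z_i]]$. So it is admissible over $\F_p[z_1,\dots,z_i]$, and it is decidable by Theorem~\ref{transfer}. By induction, $S_n$ is decidable.

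Since $S_n$ is a domain, the kernel of $\vfi-1$ is $\F_p$. Multiplication by an element of $\F_p^\times$ is a module automorphism. Hence a formula $\sigma(x)$ holds at $1$ if and only if it holds at every nonzero fixed point of $\vfi$. So $S_n$ remains decidable with a constant for $1$. Finally, $S_n/\fa S_n$ is interpretable in $S_n$.
\end{proof}

Call a ring $C=S_n/\fa S_n$ as in Theorem~\ref{main} \emph{presented}, and call the images in $C$ of the elements of $A$ its \emph{scalars}. Every presented ring is Noetherian. If $C$ is presented and $f,f_1,\dots,f_r$ are scalars, then the rings
\[
C[y],\qquad C/(f),\qquad C[y]/(yf-1),\qquad C[[y_1,\dots,y_r]]/(y_1-f_1,\dots,y_r-f_r)
\]
are presented. The third is $C[1/f]$, and the fourth is the completion of $C$ along $(f_1,\dots,f_r)$.

\begin{corr}
Each of the following rings has a decidable theory in the language with addition, the Frobenius map, the constant $1$ and multiplication by each scalar:
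\begin{enumerate}[1.]
\item $\F_q[[X_1,\dots,X_n]]$, and more generally the completed local ring at a closed point of any scheme of finite type over $\F_q$;
\item the higher local field $k=\F_q((X_1))\cdots((X_n))$, with a predicate for its $X_n$-adic valuation ring;
\item the Tate algebra $\F_q((X))\langle T_1,\dots,T_n\rangle$, with a predicate for its unit ball, and its quotients by polynomials over $\F_q[X]$.
\end{enumerate}
\end{corr}
\begin{proof}
The field $\F_q$ is presented, and all these rings arise from it by the operations above. In particular the Tate algebra is $\F_q[T_1,\dots,T_n][[X]][1/X]$. In (2) and (3) the last operation is the passage from a presented ring $C=S/\fa S$ to $C[1/f]$, and the predicate is the image of $C$. This pair is interpretable in $(S[y],S)$, which is decidable by Theorem~\ref{transfer}. The constant $1$ is added as before.
\end{proof}

The induction may start from any admissible module instead of $\F_p$. For instance, let $k$ be a perfect field of characteristic $p$. Then the theories of $k[[X_1,\dots,X_n]]$ and $k((X_1))\cdots((X_n))$ as $\F_p[X_1,\dots,X_n][\vfi]$-modules are determined by the theory of $(k,+,\vfi)$, and are decidable relative to it.

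We end with an application to differential equations. Denef and Lipshitz \cite{dl} proved that, for $n$ large, no algorithm decides whether a linear partial differential equation with coefficients in $\mathbb{Q}[X_1,\dots,X_n]$ has a solution in $\mathbb{C}[[X_1,\dots,X_n]]$. In characteristic $p$, by contrast, the whole first-order theory of such equations is decidable.

\begin{corr}
For every $n$, the theory of $\F_q[[X_1,\dots,X_n]]$ with addition, $1$, the Frobenius map, multiplication by each polynomial, and all Hasse derivatives $D^{(m)}_{X_i}$ is decidable.
\end{corr}
\begin{proof}
Given $m$, choose $e$ with $p^e>m$. Every series can be written uniquely as $x=\sum_\alpha X^\alpha\vfi^e(x_\alpha)$, where $0\le\alpha_i<p^e$. Then
\[
D^{(m)}_{X_i}x=\sum_\alpha D^{(m)}_{X_i}(X^\alpha)\,\vfi^e(x_\alpha).
\]
This defines $D^{(m)}_{X_i}$ in the module language, by a formula computable from $i$ and $m$.
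\end{proof}

\begin{thebibliography}{99}

\bibitem{bb} M. Blickle and G. B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

\bibitem{ckp} D. Chompitaki, M. Kamarianakis and T. Pheidas, \emph{Decidability of the theory of addition and the Frobenius map in rings of rational functions}, arXiv:2107.11266.

\bibitem{ddp} P. Dellunde, F. Delon and F. Point, \emph{The theory of modules of separably closed fields. I}, J. Symbolic Logic \textbf{67} (2002), 997--1015.

\bibitem{delon} F. Delon, \emph{Ind\'ecidabilit\'e de la th\'eorie des anneaux de s\'eries formelles \`a plusieurs ind\'etermin\'ees}, Fund. Math. \textbf{112} (1981), 215--229.

\bibitem{dl} J. Denef and L. Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. \textbf{267} (1984), 213--238.

\bibitem{vdd-kuhlmann} L. van den Dries and F.-V. Kuhlmann, \emph{Images of additive polynomials in $\F_q((t))$ have the optimal approximation property}, Canad. Math. Bull. \textbf{45} (2002), 71--79.

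\bibitem{hodges} W. Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem{ku-elementary} F.-V. Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symbolic Logic \textbf{66} (2001), 771--791.

\bibitem{ku-additive} F.-V. Kuhlmann, \emph{Additive polynomials and their role in the model theory of valued fields}, in: Logic in Tehran, Lect. Notes Log. \textbf{26}, 2006; arXiv:1003.5683.

\bibitem{kunz} E. Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem{lyubeznik} G. Lyubeznik, \emph{$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem{onay} G. Onay, \emph{$\F_p((X))$ is decidable as a module over the ring of additive polynomials}, arXiv preprint, 2018.

\bibitem{pz} T. Pheidas and K. Zahidi, \emph{Elimination theory for addition and the Frobenius map in polynomial rings}, J. Symbolic Logic \textbf{69} (2004), 1006--1026.

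\bibitem{popescu} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{prest} M. Prest, \emph{Model theory and modules}, London Math. Soc. Lecture Note Ser. \textbf{130}, Cambridge University Press, 1988.

\bibitem{rohwer} T. Rohwer, \emph{Valued difference fields as modules over twisted polynomial rings}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2003.

\bibitem{shelah} S. Shelah, \emph{Every two elementarily equivalent models have isomorphic ultrapowers}, Israel J. Math. \textbf{10} (1971), 224--233.

\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\end{thebibliography}

\end{document}
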